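\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\n{\mathbf n}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{sta}{A}
\newtheorem*{stb}{B}
\newtheorem*{stc}{C}
\numberwithin{equation}{section}
\begin{document}
\title[A converse of Jacobi's statement]{A converse of Jacobi's last geometric statement: cusps of conjugate loci, integrability and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobi's last geometric statement asserts that the conjugate locus of a non-umbilic point of an ellipsoid has four cusps. Its proof, and those of its generalizations, begin by integrating the geodesic equations.

In this paper we go in the opposite direction. We show that if the conjugate loci of all orders on a smooth convex surface have a bounded number of cusps, even only on the average over the base point, then the geodesic flow is integrable in the $C^0$ sense: it has a continuous first integral, and almost every non-closed geodesic lies on an invariant torus. No symmetry, analyticity or closeness to a model is assumed. We also show that on every convex surface the topological entropy equals the exponential growth rate of the length of the conjugate loci. In particular, on a generic convex surface the mean number of cusps grows at least exponentially with the order.
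\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a {\it convex surface}, i.e., the two-sphere with a $C^\infty$ Riemannian metric of positive Gaussian curvature $\kappa$. Let $\gamma_v(t)$ be the geodesic with the unit initial vector $v\in U_pM$, and let $0<r_1(v)<r_2(v)<\cdots$ be the times at which $\gamma_v(t)$ is conjugate to $p$. The closed curve
\begin{equation*}
\Phi_k:U_pM\to M,\qquad \Phi_k(v)=\gamma_v(r_k(v)),
\end{equation*}
is the $k$-th {\it conjugate locus} of $p$. It is regular except at the critical points of $r_k|_{U_pM}$, and it turns back where the derivative of this function changes sign. We denote by $N_k(p)$ the number of these changes of sign and call it the {\it number of cusps}. It is the usual number when all the singularities are semicubical, and it is zero when the locus is a point.

Jacobi stated that $N_1(p)=4$ for a non-umbilic point of an ellipsoid. Itoh and Kiyohara proved this in \cite{IK1}, extended it to certain Liouville surfaces in \cite{IK2}, and obtained its higher-dimensional counterpart in \cite{IK3}. On the basis of numerical experiments, Sinclair \cite{Si} conjectured that on the ellipsoid $N_k(p)=4$ for every $k$. On an arbitrary convex surface one has $N_1(p)\ge4$ for generic $p$ (see \cite{Wa}). The upper bounds in \cite{IK1,IK2,IK3} come from the complete integrability of the geodesic flow: the explicit solution shows that the conjugate time is monotone between the expected cusps.

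It is natural to ask whether integrability is only a tool here, or whether it is necessary for such a behavior. For billiards, Bor and Tabachnikov \cite[Conjecture 2]{BT} conjectured that four cusps at every order characterize the ellipse. Our main result is that on a convex surface any bound on the number of cusps forces integrability.

\begin{sta}[Theorem~\ref{thm:main}]
Suppose that $\sup_k\int_MN_k(p)\,dp<\infty$. Then the geodesic flow has a continuous first integral $H:UM\to\R$ with the following properties.
\begin{enumerate}
\item Almost every non-periodic $v\in UM$ lies on an embedded invariant two-torus which is a connected component of a level set of $H$.
\item On each of these tori the flow is uniquely ergodic and is measurably isomorphic to an irrational linear flow.
\item In every level set of $H$ the non-periodic vectors form a null set.
\end{enumerate}
\end{sta}

In particular, this applies to every convex surface on which Jacobi's statement holds at all orders for almost all $p$. If the metric is also real analytic, then either all geodesics are closed or the tori fill a set of full measure (Corollary~\ref{cor:an}).

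The tori are topological ones, swept out by rectifiable Jordan curves. We do not assert that $H$ is smooth or that $M$ is a Liouville surface. We verify the hypothesis for all analytic convex surfaces of revolution (Proposition~\ref{prop:rev}). For the tri-axial ellipsoid it is a weak form of Sinclair's conjecture, which is neither proved nor used here.

Our second result describes the other extreme. Let $L_T(p)$ be the total length of the parts $\{r_k\le T\}$ of all the conjugate loci of $p$, and let $h_{\rm top}$ be the topological entropy of the geodesic flow.

\begin{stb}[Theorem~\ref{thm:ent}]
On every convex surface,
\begin{gather*}
\lim_{T\to\infty}\frac1T\log\Big(1+\int_ML_T(p)\,dp\Big)=h_{\rm top},\\
\liminf_{k\to\infty}\frac1k\log\Big(1+\int_MN_k(p)\,dp\Big)\ge\frac{\pi\,h_{\rm top}}{\sqrt{\max\kappa}}\,.
\end{gather*}
\end{stb}

\begin{stc}[Corollary~\ref{cor:gen}]
For a $C^\infty$ open and dense set of convex surfaces there is a nonempty open set of points $p$ for which $N_k(p)$ grows at least exponentially in $k$.
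\end{stc}

We know of no earlier result which derives integrability from a bound on the cusps. The closest in spirit are Hopf's theorem \cite{Ho} and the $C^0$ integrability theorem of \cite{AABZ}, where conjugate points are assumed not to exist at all. Statement {\bf B} is an analogue of Ma\~n\'e's formula \cite{Ma}, which expresses the entropy by the number of geodesic arcs. Its proof uses Yomdin's theorem in one direction and horseshoes in the other, a scheme also followed in \cite{GGM}. For the growth of wave fronts on surfaces which are known to be integrable, see \cite{CV}.

The paper is organized as follows. In \S2 we study the zeros of Jacobi fields and show that wave fronts can wind many times only around very few points. In \S3 we explain the boundedness condition and derive a compactness lemma from it. In \S4 we obtain a measurable first integral as a limit of monotone functions of $r_k$. This integral may be constant on sets of positive measure. In \S5 we show that on such a set the flow returns arbitrarily near to the identity, and we obtain another first integral from the lengths of almost closed geodesics. In \S6 we pass from these measurable integrals to tori and prove {\bf A}. Statements {\bf B} and {\bf C} are proved in \S7.

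\subsection*{Preliminary remarks and notations}
We denote by $\pi:UM\to M$ the unit tangent bundle, by $\zeta_t$ the geodesic flow, by $X$ its generator, and by $R_\varphi$ the rotation of the fibers by the angle $\varphi$. Both flows preserve the Liouville probability measure $\mu$. The area $dp$ of $M$ is normalized to be a probability measure, $\theta$ is the angle on a fiber, and $d$ is the distance on $M$ or the Sasaki distance on $UM$. The set of periodic vectors is denoted by $P$.

A function or a set on $UM$ is called {\it invariant} if each $\zeta_t$ preserves it almost everywhere; we always replace it by a strictly invariant Borel one. The letter $C$ stands for various positive constants. In \S\S2--5 they depend only on the metric, unless otherwise indicated. Subsequences are taken without change of notation.

\section{Zeros of Jacobi fields}
Let $y(t,v)$ be the solution of
\begin{equation*}
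y''+\kappa(\gamma_v(t))\,y=0,\qquad y(0)=0,\quad y'(0)=1 .
\end{equation*}
Then $\partial_\theta\gamma_v(t)=y(t,v)\n$, where $\n=R_{\pi/2}\dot\gamma_v(t)$, and the vector $\partial_\theta(\zeta_tv)$ has the horizontal and vertical components $y(t,v)\n$ and $y'(t,v)\n$. We number all the zeros of $y(\cdot,v)$ increasingly as $r_k(v)$, $k\in\Z$, with $r_0=0$. They are smooth functions on $UM$, and
\begin{equation*}
a\le r_{k+1}-r_k\le b,\qquad a=\pi/\sqrt{\max\kappa},\quad b=\pi/\sqrt{\min\kappa}\,.
\end{equation*}
We also have
\begin{equation}\label{eq:string}
\partial_\theta\Phi_k=(\partial_\theta r_k)\,\dot\gamma_v(r_k).
\end{equation}
Put $m(t,v)=\max\{k\,|\,r_k(v)\le t\}$.

\begin{lemma}\label{lem:sturm}
\begin{enumerate}
\item $r_{k+l}(v)=r_l(v)+r_k(\zeta_{r_l(v)}v)$.
\item $r_k(v)<s+r_k(\zeta_sv)<r_{k+1}(v)$ for $0<s<a$.
\item $\|r_k\circ\zeta_s-r_k\|_{L^1}\le2|s|$.
\item $m(s+t,v)-m(s,v)-m(t,\zeta_sv)$ is equal to $0$ or $1$.
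\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. By Sturm's separation theorem $s+r_k(\zeta_sv)$ is strictly increasing in $s$, and by (1) it equals $r_{k+l}(v)$ at $s=r_l(v)$. This gives (2) and (4). For $s>0$ the function $s+r_k\circ\zeta_s-r_k$ is positive and its integral is $s$, which gives (3).
\end{proof}

Let $t\in\R$ and let $\eta>0$ be small. We say that a closed arc $I\subset U_pM$ is $(t,\eta)$-{\it focused} if, for some $k$, the function $r_k$ is monotone on $I$ and $|r_k-t|\le\eta$ there. Monotonicity is always meant in the weak sense, and an arc may be a point or the circle cut at one point. By \eqref{eq:string} the length of $\Phi_k(I)$ is at most $2\eta$. Hence
\begin{equation}\label{eq:foc}
\operatorname{diam}\pi\zeta_t(I)\le4\eta,\qquad |y(t,v)|\le2\eta\,|y'(t,v)|\quad(v\in I),
\end{equation}
the second inequality being a consequence of $y(r_k(v),v)=0$. We call $I$ {\it long} if $\int_I|y'(t,v)|\,d\theta>8\pi$, and {\it short} otherwise. If $I$ is short, the curve $\zeta_t(I)\subset UM$ has length at most $C$. Let $Z(t,\eta)\subset M$ be the union of the sets $\pi\zeta_t(I)$, where $I$ runs over all long $(t,\eta)$-focused arcs in all fibers.

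\begin{prop}\label{prop:wind}
For all $t$ and all sufficiently small $\eta$, the set $Z(t,\eta)$ is covered by $C$ balls of radius $C\eta$. The constants and the smallness of $\eta$ do not depend on $t$.
\end{prop}
\begin{proof}
Fix $\epsilon_0>0$ less than a tenth of the injectivity radius. It is enough to show that two points $q,q'\in Z(t,\eta)$ in a ball of radius $\epsilon_0$ satisfy $d(q,q')\le C\eta$. Let $I\subset U_pM$ and $I'\subset U_{p'}M$ be the corresponding long arcs, and fix an orthonormal frame on the concentric ball of radius $2\epsilon_0$. Let $\vartheta(v)$, $v\in I$, be a continuous angle of $\zeta_tv$ in this frame. By \eqref{eq:foc},
\begin{equation*}
\partial_\theta\vartheta=y'+O(|y|)=(1+O(\eta))\,y' .
\end{equation*}
Thus $\vartheta$ is strictly monotone and its range is longer than $6\pi$. The same holds for the angle $\vartheta'$ on $I'$.

Suppose that $d(q,q')/\eta$ is larger than a suitable constant. For $(v,v')\in I\times I'$ consider the minimal geodesic from $\pi\zeta_tv$ to $\pi\zeta_tv'$. Its end points stay within $4\eta$ of $q$ and $q'$. Therefore the angles of its initial and final vectors have continuous branches $\chi(v,v')$, $\chi'(v,v')$ which differ from some constants $\chi_0$, $\chi'_0$ by less than $\pi$.

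There are two integers $l$ such that the range of $\vartheta$ contains $[\chi_0-\pi,\chi_0+\pi]+2\pi l$, and there is an integer $l'$ with the same property for $\vartheta'$ and $\chi_0'$. By the Poincar\'e--Miranda theorem the map
\begin{equation*}
(\vartheta-\chi-2\pi l,\ \vartheta'-\chi'-2\pi l')
\end{equation*}
has a zero in the interior of the corresponding rectangle in $I\times I'$. At a zero we have $\zeta_s\zeta_tv=\zeta_tv'$ with $0<s<3\epsilon_0$, and so $\gamma_v(s)=p'$. The two values of $l$ give two different vectors $v$. Hence $p$ and $p'$ are joined by two geodesics shorter than the injectivity radius, which is a contradiction.
\end{proof}

\section{A boundedness condition for conjugate loci}
The condition with which we are concerned is
\begin{equation}\label{cond}
\Lambda=\sup_{k\ge1}\int_MN_k(p)\,dp<\infty .
\end{equation}
We first give a class of examples, which contains the ellipsoids of revolution.

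\begin{prop}\label{prop:rev}
On a real analytic convex surface of revolution, $N_k(p)$ is bounded independently of $k$ and $p$.
\end{prop}
\begin{proof}
The rotations of $M$ act freely on $UM$. The flow induced on the quotient sphere preserves the area and Clairaut's integral. It has two nondegenerate centers, which correspond to the equator, and all the other orbits are periodic. The period is therefore an analytic function $T(v)$ on the whole of $UM$, and $\zeta_{T(v)}v$ is the image of $v$ under the rotation by an analytic angle $\Theta(v)\in\R/2\pi\Z$. Thus $\gamma_v(nT(v)+s)$ is the point $\gamma_v(s)$ rotated by $n\Theta(v)$. Differentiating in $\theta$, we obtain
\begin{equation*}
y(nT(v)+s,v)=Y(s,v,n):=y(s,v)+n\,\partial_\theta\Theta(v)\,z(s,v),
\end{equation*}
where $z(\cdot,v)$ is the normal component of the Killing field along $\gamma_v$.

Except along the equator, $z$ is a solution of the Jacobi equation with two zeros in each period. Hence $|r_k-nT|<C$ for $n=\lfloor k/2\rfloor$, first off the equator and then everywhere by continuity. Since the zeros of $Y$ in $s$ are simple, the components of the critical set of $r_k|_{U_pM}$ give distinct components of
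\begin{equation*}
\{(s,v)\in[-C,C]\times U_pM\ |\ Y=0,\ \partial_\theta Y=n\,\partial_\theta T\,\partial_sY\}.
\end{equation*}
These equations are polynomial in $n$. For $n\ge1$, after dividing them by powers of $n$, we see that these sets are fibers of one compact semianalytic family with the parameter $(p,1/n)\in M\times[0,1]$. For $n=0$ they form such a family over $M$. The number of components of the fibers of such a family is bounded \cite{Ga}.
\end{proof}

{\it From now on, until the end of \S6, we assume \eqref{cond}.}

For a measurable function $u$ on the circle, let $\nu(u)$ be the supremum of the even numbers $2l$ for which the cyclically ordered tuples satisfying
\begin{equation*}
u(\theta_1)<u(\theta_2)>u(\theta_3)<\dots<u(\theta_{2l})>u(\theta_1)
\end{equation*}
form a set of positive measure. We put $\nu(u)=0$ if there is no such number. Equivalently, one asks for a single tuple of points of approximate continuity. Thus $N_k(p)=\nu(r_k|_{U_pM})$, and $\nu(1_E)$ is the number of essential end points of a set $E$. The following properties are elementary.
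\begin{itemize}
\item[(a)] If $\nu(u)<\infty$, then, after a change on a null set, the circle is divided into finitely many arcs on which $u$ is monotone. For continuous $u$, $\nu(u)+1$ arcs suffice. Conversely, a division into $l$ such arcs gives $\nu(u)\le2l$.
\item[(b)] $\nu(\chi\circ u)\le\nu(u)$ for any monotone function $\chi$, and $\nu(1_{E\cap E'})\le\nu(1_E)+\nu(1_{E'})$.
\item[(c)] If $0\le u\le1$, then $\int|u(\theta+\varphi)-u(\theta)|\,d\theta\le\nu(u)|\varphi|$. (Apply (b) to the sets $\{u>c\}$ and integrate in $c$.)
\item[(d)] If $u_j\to u$ almost everywhere, then $\nu(u)\le\liminf\nu(u_j)$.
\end{itemize}
For a function $u$ on $UM$ we write $\nu_p(u)=\nu(u|_{U_pM})$. We say that $u:UM\to[0,1]$ is {\it tame} if $\int_M\nu_p(u)\,dp<\infty$, and that a set is tame if its characteristic function is. By (b), all level sets and superlevel sets of a tame function are tame.

For small $\delta>0$ and $v\in UM$ we shall use the map
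\begin{equation}\label{eq:chain}
(0,\delta)\times(\delta/2,\delta)\times(0,\delta)\ni(\varphi,s,\psi)\mapsto R_\psi\zeta_sR_\varphi v\in UM .
\end{equation}
Since $(s,\varphi)$ are polar coordinates of the base point, it is an embedding whose Jacobian is bounded below by a positive constant depending on $\delta$.

\begin{lemma}\label{lem:cpt}
Let $u_j:UM\to[0,1]$ be measurable functions such that
\begin{equation*}
\omega(\delta)=\sup_{|\varphi|,|s|\le\delta}\ \limsup_{j\to\infty}\big(\|u_j\circ R_\varphi-u_j\|_{L^1}+\|u_j\circ\zeta_s-u_j\|_{L^1}\big)
\end{equation*}
tends to $0$ with $\delta$. Then a subsequence converges in $L^1$ and almost everywhere.
\end{lemma}
\begin{proof}
Let $\mathcal Au(v)$ be the average of $u(R_\psi\zeta_sR_\varphi v)$ over the box in \eqref{eq:chain}. The operator $\mathcal A$ has a bounded kernel, so that $\{\mathcal Au_j\}$ is precompact in $L^2$, hence in $L^1$. By Fatou's lemma, $\limsup\|\mathcal Au_j-u_j\|_{L^1}\le3\omega(\delta)$. Thus $\{u_j\}$ is totally bounded in $L^1$.
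\end{proof}

\begin{cor}\label{cor:lim}
Let $u_j:UM\to[0,1]$ satisfy $\|u_j\circ\zeta_s-u_j\|_{L^1}\to0$ for $|s|\le1$. Suppose there are sets $E_j$ with $\mu(E_j)\to0$ and functions $l_j(p)\ge0$ with bounded integrals, such that on $U_pM\setminus E_j$ the function $u_j$ agrees with a $[0,1]$-valued function on the circle having $\nu\le l_j(p)$. Then a subsequence converges almost everywhere to a tame invariant function.
\end{cor}
\begin{proof}
By (c), $\|u_j\circ R_\varphi-u_j\|_{L^1}\le|\varphi|\int l_j\,dp+2\mu(E_j)$. Hence a subsequence converges to an invariant function $u$. We may assume $\sum\mu(E_j)<\infty$. Then (d) gives $\nu_p(u)\le\liminf l_j(p)$ for almost all $p$, and Fatou's lemma applies.
\end{proof}

\section{A first integral}
The limit of $r_k/k$ exists almost everywhere and is a first integral; it is essentially the reciprocal of Ruelle's rotation number \cite{Ru}. We need a finer one, which distinguishes $v$ from $v'$ however slowly $r_k(v)-r_k(v')$ diverges. The following lemma is a variant of the tightness criterion for coboundaries due to Schmidt \cite{Sc}.

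\begin{lemma}\label{lem:coc}
Let $T$ be an automorphism of a probability space $(W,\lambda)$, and let $c_n:W\to\Z$ $(n\ge1)$ be measurable functions with $|c_{n+l}-c_l-c_n\circ T^l|\le1$. Then there are a partition $W=W_0\cup W_1$ and a sequence $n_j\to\infty$ such that:
\begin{enumerate}
\item $\sup_n\lambda(W_0\cap\{|c_n|>R\})\to0$ as $R\to\infty$;
\item $n_j^{-1}\sum_{n\le n_j}\lambda(W_1\cap\{|c_n|\le R\})\to0$ as $j\to\infty$, for every $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $n_j$ so that $n_j^{-1}\sum_{n\le n_j}1_{\{c_n\le i\}}$ has a weak$^*$ limit $u_i$ in $L^\infty$ for every $i\in\Z$. The functions $u_i$ increase with $i$. Passing to the limit on each set where $c_l$ is constant, we have
\begin{equation}\label{eq:ui}
u_{i-c_l(z)-1}(T^lz)\le u_i(z)\le u_{i-c_l(z)+1}(T^lz)
\end{equation}
almost everywhere. Hence the limits $u_{\pm\infty}$ are $T$-invariant. Put $W_1=\{u_{-\infty}=u_{+\infty}\}$. For an integer $R$ the limit in (2) is $\int_{W_1}(u_R-u_{-R-1})\,d\lambda=0$.

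On the complement $W_0$, let $e(z)$ be the least $i$ such that $2u_i(z)>u_{-\infty}(z)+u_{+\infty}(z)$. By \eqref{eq:ui} we have $|c_l-e+e\circ T^l|\le1$, and (1) follows.
\end{proof}

We say that an invariant set $A$ of positive measure is {\it synchronous} if there are integers $k(n)\ge0$ such that
\begin{equation}\label{eq:syn}
\lim_{R\to\infty}\ \sup_{n\ge1}\ \mu\{v\in A\ |\ |r_{k(n)}(v)-n|>R\}=0 .
\end{equation}

\begin{prop}\label{prop:first}
There is a tame invariant function $F_0$ all of whose level sets of positive measure are synchronous.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sturm} (4) we can apply Lemma~\ref{lem:coc} to
\begin{equation*}
W=UM\times UM,\quad\lambda=\mu\times\mu,\quad T=\zeta_1\times\zeta_1,
\end{equation*}
and $c_n(v,v')=m(n,v)-m(n,v')$. If $|r_k(v)-r_k(v')|\le R$, then $|c_n(v,v')|\le C(R+1)$ for $n=\lceil r_k(v)\rceil$. For fixed $v$ each $n$ arises from at most $1+1/a$ values of $k$, and $n\le n_j$ if $k\le n_j/b$. Therefore the average of
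\begin{equation*}
\lambda\big(W_1\cap\{|r_k(v)-r_k(v')|\le R\}\big)
\end{equation*}
over $1\le k\le n_j/b$ tends to $0$ for every $R$. We can thus choose $k_j$ so that $\rho_j=r_{k_j}$ satisfies
\begin{equation}\label{eq:div}
\lambda\big(W_1\cap\{|\rho_j(v)-\rho_j(v')|\le j\}\big)\le1/j .
\end{equation}

Let $\chi(x)=\max\{0,\min\{1,x+1/2\}\}$ and put
\begin{equation*}
u_j(v)=\int_{UM}\chi\Big(\frac{\rho_j(v)-\rho_j(w)}j\Big)\,d\mu(w).
\end{equation*}
This is a monotone, $(1/j)$-Lipschitz function of $\rho_j(v)$. Hence $\nu_p(u_j)\le N_{k_j}(p)$ and, by Lemma~\ref{lem:sturm} (3), $\|u_j\circ\zeta_s-u_j\|_{L^1}\le2|s|/j$. By Corollary~\ref{cor:lim} a subsequence converges to a tame invariant function $F_0$.

If $\rho_j(v)-\rho_j(v')>j$, then
\begin{equation*}
u_j(v)-u_j(v')\ge\tfrac12\,\mu\{w\ |\ \rho_j(v')\le\rho_j(w)\le\rho_j(v)\}.
\end{equation*}
For fixed $v'$, the set of $v$ with $\rho_j(v)\ge\rho_j(v')$ for which the measure on the right is at most $2\epsilon$ has measure at most $2\epsilon$. Together with \eqref{eq:div} this gives
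\begin{equation*}
\lambda\big(W_1\cap\{|u_j(v)-u_j(v')|\le\epsilon\}\big)\le4\epsilon+1/j .
\end{equation*}
Thus $F_0(v)\ne F_0(v')$ almost everywhere on $W_1$.

Let $A$ be a level set of $F_0$ of positive measure. Then $A\times A\subset W_0$ up to a null set. If $k(n)$ is an integer median of $m(n,\cdot)$ on $A$, we have
\begin{equation*}
\tfrac12\,\mu(A)\,\mu\{v\in A\ |\ |m(n,v)-k(n)|>R\}\le\lambda(W_0\cap\{|c_n|>R\}).
\end{equation*}
Since $|r_{k(n)}(v)-n|\le b(|m(n,v)-k(n)|+1)$, we obtain \eqref{eq:syn}.
\end{proof}

\section{First integrals arising on synchronous sets}
\subsection{Almost closed geodesics}
On a synchronous set the conjugate times do not separate the orbits. Instead, the flow has the following strong recurrence property, which will be proved in the next subsection.

\begin{prop}\label{prop:rec}
A tame synchronous set is, up to a null set, a countable union of tame invariant sets $B$, for each of which there are $t_j\to\infty$ and positive integers $k_j$ such that
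\begin{equation}\label{eq:rec}
\zeta_{t_j}v\to v,\qquad r_{k_j}(v)-t_j\to0\qquad\text{for almost all }v\in B .
\end{equation}
\end{prop}

In this subsection we prove the following

\begin{prop}\label{prop:second}
For each such $B$ there is a tame invariant function $G$ whose level sets meet $B\setminus P$ in null sets.
\end{prop}

Let $B_j$ be the set of $v\in B$ satisfying
\begin{equation*}
d(\zeta_{t_j}v,v)\le\eta_j,\quad|r_{k_j}(v)-t_j|\le\eta_j,\quad d(\pi v,Z(t_j,\eta_j))>\eta_j .
\end{equation*}
By \eqref{eq:rec} and Proposition~\ref{prop:wind} we can choose $\eta_j\to0$ so that $\mu(B\setminus B_j)\to0$. We take $j$ large, and often write $t,k,\eta$ for $t_j,k_j,\eta_j$.

Whenever $\gamma_v(t)$ is close to $p=\pi v$, let $w=w_j(v)$ be the time near $t$ at which $\gamma_v$ is closest to $p$, and let $\tau=\tau_j(v)$ be the signed distance:
\begin{equation*}
p=\exp_{\gamma_v(w)}(\tau\n).
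\end{equation*}
These are the Fermi coordinates of $p$ along $\gamma_v$. They are smooth in $v$, and $|w-t|+|\tau|\le C\,d(\gamma_v(t),p)$.

\begin{lemma}\label{lem:arcs}
For each $p$, the set $B_j\cap U_pM$ is covered by at most $C(N_k(p)+1)$ non-overlapping arcs $J$ with the following properties.
\begin{enumerate}
\item $w$ is defined and monotone on $J$.
\item Let $1\le L\le1/(C\eta)$. If $v_1,v_2\in J\cap B_j$ satisfy
\begin{equation*}
\tau_*=\max_i|\tau(v_i)|>0,\qquad|w(v_1)-w(v_2)|\le L\tau_*^2,
\end{equation*}
then $d(v_1,v_2)\le CL\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subset $\{|r_k-t|\le\eta\}$ of $U_pM$ is the union of at most $N_k(p)+1$ focused arcs. Let $I$ be one of them which meets $B_j$. It is short by the definition of $B_j$. By \eqref{eq:foc}, $w$ and $\tau$ are defined on $I$, and $|w-r_k|+|\tau|\le C\eta$ there.

Put $\phi=d(p,\cdot)^2/2$. At $\gamma_v(w)$ we have $\nabla\phi=-\tau\n$, and the Hessian of $\phi$ has the eigenvectors $\n$ and $\dot\gamma_v$ with the eigenvalues $1$ and $\beta_1=1+O(\tau^2)$. Along $I$ the point $\gamma_v(w)$ has the velocity $w_\theta\dot\gamma_v+y\n$, and the covariant derivative of $\n$ is $-y'\dot\gamma_v$, where $y$ and $y'$ are taken at $(w,v)$. Differentiating $\nabla\phi=-\tau\n$, we get
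\begin{equation*}
\beta_1w_\theta=\tau y',\qquad\tau_\theta=-y .
\end{equation*}
Since $y(r_k,v)=0$, we have $y'\ne0$ and $y=\beta_2(w-r_k)y'$ with a smooth function $\beta_2=1+O(\eta)$. Take on $I$ the parameter $x$ with $dx=y'd\theta$. It is comparable with the arc length of $\zeta_t(I)$, so that its range has length at most $C$. We have
\begin{equation}\label{eq:wt}
w_x=\frac\tau{\beta_1},\qquad\tau_x=\beta_2(r_k-w),\qquad\Big(\frac{\tau_x}{\beta_2}\Big)_x+\frac\tau{\beta_1}=(r_k)_x .
\end{equation}

Suppose $(r_k)_x\ge0$; in the other case we replace $\tau$ by $-\tau$ in this paragraph. If $\tau$ is positive on an interval and vanishes at its ends, then multiplying the last equation by $\tau$ and integrating, we have $\int\tau_x^2/\beta_2\le\int\tau^2/\beta_1$. By Wirtinger's inequality the length of the interval is at least $\pi/2$. Hence $\{\tau>0\}$ has at most $C$ components, and $I$ is divided into at most $C$ arcs $J$ on which $\tau$ does not change sign. This proves (1).

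Let $\ell$ be the $x$-distance between the points $v_1,v_2$ in (2). Since $|\tau_x|\le C\eta$ by \eqref{eq:wt},
\begin{equation*}
L\tau_*^2\ge|w(v_1)-w(v_2)|\ge\frac12\Big|\int_{v_1}^{v_2}\tau\,dx\Big|\ge\frac{\tau_*}4\min\Big\{\ell,\frac{\tau_*}{C\eta}\Big\}.
\end{equation*}
When $L\eta$ is small, the minimum must be $\ell$. Thus $\ell\le4L\tau_*\le CL\eta$, and so $d(\zeta_tv_1,\zeta_tv_2)\le CL\eta$. As $d(\zeta_tv_i,v_i)\le\eta$, we obtain (2).
\end{proof}

Integrating over $p$ and using \eqref{cond}, we see from (2) that for every fixed $L$,
\begin{equation}\label{eq:anti}
\lim_{j\to\infty}\ \sup_{c\in\R}\ \mu\{v\in B_j\ |\ \tau_j(v)\ne0,\ |w_j(v)-c|\le L\tau_j(v)^2\}=0 .
\end{equation}
Thus the values of $w$ are spread on a scale much larger than $\tau^2$. The next lemma says that along the flow $w$ changes only on the scale $\tau^2$.

\begin{lemma}\label{lem:flow}
For every $\epsilon>0$ there is $L$ such that, for large $j$,
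\begin{equation*}
|w_j(\zeta_sv)-w_j(v)|\le L\tau_j(v)^2\qquad(|s|\le1)
\end{equation*}
holds for all $v\in B_j$ outside a set of measure at most $\epsilon$.
\end{lemma}
\begin{proof}
Let $v$ be any vector for which $d(\zeta_tv,v)$ is small. In the Fermi coordinates $(\xi,\tau)$ along $\gamma_v|_{[t-3,t+3]}$ the metric is $d\tau^2+g^2d\xi^2$, with $g=1+O(\tau^2)$ and $g_\tau=O(|\tau|)$. For $|s|\le2$ the point $\gamma_v(s)$ has the coordinates
\begin{equation*}
\xi(s)=s+w(\zeta_sv),\qquad\tau(s)=\tau(\zeta_sv).
\end{equation*}
Put $e=\tau^2+\dot\tau^2$, which is the value at $\zeta_sv$ of the function $\tau^2+(X\tau)^2$. From $g^2\dot\xi^2+\dot\tau^2=1$ and $\ddot\tau=gg_\tau\dot\xi^2$ we obtain
\begin{equation*}
|\dot\xi-1|\le Ce,\qquad|\ddot\tau|\le C|\tau|,\qquad|\dot e|\le Ce .
\end{equation*}
Hence $|w(\zeta_sv)-w(v)|\le Ce(v)$ for $|s|\le1$.

If $e\not\equiv0$, the argument of the vector $(\dot\tau,\tau)$ has the bounded derivative $(\dot\tau^2-\tau\ddot\tau)/e$, which is at least $1/2$ where $\tau^2/e$ is small. Therefore the set of $s\in[0,1]$ with $\tau^2<\delta^2e$ has length at most $C\delta$. This is trivially true also when $e\equiv0$.

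These estimates apply to every $v$ such that $\zeta_sv\in B_j$ for some $s\in[0,1]$. By Fubini's theorem and the invariance of $\mu$ it follows that $\mu(B_j\cap\{\tau^2<\delta^2e\})\le C\delta$. It remains to take $\delta=\epsilon/C$ and $L=C/\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Put $\chi_j(c)=\mu\{v\in B_j\setminus P\,|\,w_j(v)\le c\}$. Let $G_j=\chi_j\circ w_j$ on $B_j$ and $G_j=0$ elsewhere.

Fix $|s|\le1$, $\epsilon>0$ and a positive integer $l$. For each $j$ there are $l$ numbers $c_1,\dots,c_l$ such that the oscillation of $\chi_j$ on each complementary interval is at most $1/l$. Suppose that $v$ and $\zeta_sv$ belong to $B_j$, that the inequality of Lemma~\ref{lem:flow} holds at $v$, and that $|G_j(\zeta_sv)-G_j(v)|>1/l$. Then $\tau_j(v)\ne0$ and $|w_j(v)-c_i|\le L\tau_j(v)^2$ for some $i$. By \eqref{eq:anti} the measure of such $v$ tends to $0$. Since $B$ is invariant and $\mu(B\setminus B_j)\to0$, we obtain
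\begin{equation*}
\limsup_{j\to\infty}\|G_j\circ\zeta_s-G_j\|_{L^1}\le\epsilon+1/l ,
\end{equation*}
so that this limit is $0$.

Outside $B\setminus B_j$, the restriction of $G_j$ to $U_pM$ agrees with the function which equals $\chi_j\circ w_j$ on the sets $J\cap B$ and $0$ elsewhere. The latter has $\nu\le C(N_{k_j}(p)+\nu_p(1_B)+1)$. By Corollary~\ref{cor:lim} a subsequence of $G_j$ converges to a tame invariant function $G$.

If $\tau_j(v)=0$, then $\gamma_v$ returns to $\gamma_v(0)$. A non-closed geodesic has only countably many times of self-intersection, and so $\tau_j\ne0$ almost everywhere on $B_j\setminus P$. By \eqref{eq:anti} the largest jump of $\chi_j$ therefore tends to $0$. Consequently $G$ maps $\mu|_{B\setminus P}$ to the Lebesgue measure on $[0,\mu(B\setminus P)]$, which has no atoms.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rec}}
Let $A$ be a tame synchronous set.

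\begin{lemma}
There are integers $t_j\to\infty$ such that $\zeta_{t_j}v\to v$ for almost all $v\in A$.
\end{lemma}
\begin{proof}
Let $g:UM\to[0,1]$ be smooth. We shall verify the assumption of Lemma~\ref{lem:cpt} for $u_n=1_A\cdot g\circ\zeta_n$. The part concerning $\zeta_s$ is clear. For $R_\varphi$, fix $\epsilon>0$. By \eqref{eq:syn} there is $R$, independent of $n$, such that outside a subset of $A$ of measure $2\epsilon$ we have
\begin{equation*}
|r_{k(n)}(v)-n|\le R,\qquad N_{k(n)}(\pi v)\le\Lambda/\epsilon .
\end{equation*}
In each fiber these two conditions define a union of at most $(\Lambda/\epsilon+1)(2R/\eta+2)$ arcs, each of which is $(t,\eta)$-focused for some $t\in\eta\Z$ with $|t-n|\le R+1$.

The long ones are contained in $\bigcup_t\zeta_{-t}\pi^{-1}Z(t,\eta)$. By Proposition~\ref{prop:wind} this set has outer measure at most $C(R+1)\eta^{-1}\eta^2$, and we fix $\eta$ so that this is less than $\epsilon$. If $I$ is a short one, the length of $\zeta_n(I)=\zeta_{n-t}\zeta_t(I)$ is bounded in terms of $R$, and so is the variation of $g\circ\zeta_n$ on $I$. Therefore
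\begin{equation*}
\|u_n\circ R_\varphi-u_n\|_{L^1}\le\|1_A\circ R_\varphi-1_A\|_{L^1}+3\epsilon+C'|\varphi| ,
\end{equation*}
where $C'$ depends on $A$, $g$ and $\epsilon$, but not on $n$. Thus Lemma~\ref{lem:cpt} applies.

Taking for $g$ the components of an embedding of $UM$ into a cube, we find $n_j$ such that $\zeta_{n_j}$ converges in measure on $A$. We may assume $t_j=n_{j+1}-n_j\to\infty$. Since $\zeta_{n_j}$ preserves $\mu|_A$, the maps $\zeta_{t_j}$ converge to the identity in measure on $A$, and a subsequence converges almost everywhere.
\end{proof}

Put $k_j=k(t_j)$ and $\sigma_j=r_{k_j}-t_j$. By (b), (c) of \S3 and Lemma~\ref{lem:sturm} (3), Lemma~\ref{lem:cpt} applies to $\frac12+\frac1\pi\arctan\sigma_j$. We may thus assume that $\sigma_j$ converges almost everywhere to a function $\sigma$, which is finite on $A$ by \eqref{eq:syn}.

\begin{lemma}
There is an invariant function $i:A\to\Z$ such that, for every $l\in\Z$ and almost all $v\in A$,
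\begin{equation}\label{eq:shift}
r_{k_j+l}(v)-t_j\to r_{i(v)+l}(v).
\end{equation}
\end{lemma}
\begin{proof}
On a subset $A'\subset A$ of full measure we have $\zeta_{t_j}v\to v$ and $\sigma_j(v)\to\sigma(v)\in\R$, and hence
\begin{equation*}
\Phi_{k_j}(v)=\pi\zeta_{\sigma_j(v)}\zeta_{t_j}v\to Q(v):=\gamma_v(\sigma(v)).
\end{equation*}
By Fatou's lemma, for almost every $p$ there is a subsequence along which $N_{k_j}(p)$ is bounded and the end points of the arcs of monotonicity of $r_{k_j}$ converge. Let $I\subset U_pM$ be a closed arc avoiding the finitely many limit points. Then $r_{k_j}$ is monotone on $I$ for large $j$ in the subsequence. So $\sigma$ is monotone on $I\cap A'$, and \eqref{eq:string} gives
\begin{equation*}
d(Q(v),Q(v'))\le|\sigma(v)-\sigma(v')|\qquad(v,v'\in I\cap A').
\end{equation*}
At almost every point of $I\cap A'$ the function $\sigma$ has a derivative $\sigma_\theta$ relative to this set, and then $Q$ has the derivative $\sigma_\theta\dot\gamma_v+y(\sigma,v)\n$. The above inequality yields $\sigma_\theta^2+y(\sigma,v)^2\le\sigma_\theta^2$. Hence $\sigma(v)=r_{i(v)}(v)$ for some integer $i(v)$. By Lemma~\ref{lem:sturm} (1),
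\begin{equation*}
r_{k_j+l}(v)-t_j=\sigma_j(v)+r_l(\zeta_{\sigma_j(v)}\zeta_{t_j}v)\to r_{i(v)+l}(v).
\end{equation*}

Finally, let $0<s<a$ and put $i=i(v)$, $i'=i(\zeta_sv)$. Taking the limit in Lemma~\ref{lem:sturm} (2) with $k=k_j$, we get $r_i(v)\le s+r_{i'}(\zeta_sv)\le r_{i+1}(v)$. The middle term lies strictly between $r_{i'}(v)$ and $r_{i'+1}(v)$, so that $i'=i$.
\end{proof}

For an integer $i_0$ put $B=\{v\in A\,|\,i(v)=i_0\}$. By \eqref{eq:shift} it satisfies \eqref{eq:rec} with $k_j-i_0$ in place of $k_j$. Moreover, $1_B$ is almost everywhere the limit of the characteristic functions of $A\cap\{|r_{k_j-i_0}-t_j|<a/2\}$. Hence $B$ is tame by (b), (d) and Fatou's lemma. Proposition~\ref{prop:rec} is proved.\qed

\section{Invariant tori}
\subsection{Birkhoff's section and sets of finite perimeter}
We first recall two known results. Let $c(s)$ be a simple closed geodesic of $M$ and put
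\begin{equation*}
\Sigma=\{R_\varphi\dot c(s)\ |\ 0<\varphi<\pi\}.
\end{equation*}
By Birkhoff's theorem \cite[Chapter VI]{Bi}, every orbit other than those of $\pm\dot c$ meets $\Sigma$ within a bounded time, both forward and backward. The return map $f$ is a diffeomorphism of $\Sigma$ which preserves the area $\sin\varphi\,ds\,d\varphi$.

The norm on $T(UM)/\R X$ induces on $\Sigma$ the metric $d\varphi^2+\sin^2\!\varphi\,ds^2$. Its completion $S=\Sigma\cup\{o,o'\}$ is bi-Lipschitz to the round sphere. As the return time is bounded, $f$ extends to a bi-Lipschitz homeomorphism of $S$ which fixes $o$ and $o'$. We write $|E|$ for the area of $E\subset S$.

A set of finite perimeter is called {\it indecomposable} if it cannot be divided into two sets of positive area whose perimeters add up to its own. The following theorem is due to Ambrosio, Caselles, Masnou and Morel \cite{ACMM}. Sets are taken modulo null sets.

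\begin{thm}\label{thm:acmm}
\begin{enumerate}
\item A set $E\subset S$ of finite perimeter has a unique partition into at most countably many indecomposable sets $E_i$ of positive area, called its components, whose perimeters add up to that of $E$.
\item If $E$ is indecomposable and of positive area, then each component of $S\setminus E$ is a domain bounded by a rectifiable Jordan curve.
\end{enumerate}
\end{thm}

In \cite{ACMM} this is proved in the plane. To transfer it to $S$, note that around almost every point of $S\setminus E$ there are arbitrarily small circles on which both traces of $1_E$ vanish. Cutting $E$ along such a circle does not increase the perimeter, and each piece becomes a bounded plane set under a stereographic projection. The decomposition is preserved by bi-Lipschitz maps, since the additivity of the perimeters means that the essential boundaries are disjoint up to sets of zero length. For the same reason the measures $D1_{E_i}$ are mutually singular, and their sum is $D1_E$.

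\begin{lemma}\label{lem:per}
If $E\subset UM$ is tame and invariant, then $E\cap\Sigma$ has finite perimeter in $S$.
\end{lemma}
\begin{proof}
By (c) of \S3 the derivative $\partial_\theta1_E$ is a finite measure. By invariance, so is the derivative along $(\zeta_{a/2})_*\partial_\theta$, and $X1_E=0$. These three vector fields form a frame, so that $1_E$ has bounded variation on $UM$.

The map $(x,t)\mapsto\zeta_tx$ from $\Sigma\times(0,1)$ to $UM$ is a local diffeomorphism with constant Jacobian. It has bounded multiplicity, because two distinct short geodesic segments cross at most once. Moreover, the map which it induces from $T\Sigma$ to $T(UM)/\R X$ is bounded. Since $X1_E=0$, the perimeter of $E\cap\Sigma$ in $\Sigma$ is at most a constant times the total variation of $1_E$. The points $o,o'$ do not contribute to the perimeter.
\end{proof}

\subsection{Invariant curves}
Let $\mathcal C$ be the family of rectifiable Jordan curves $\Gamma\subset S$ which satisfy $f^q(\Gamma)=\Gamma$ for some $q\ge1$ and contain no periodic point of $f$. They lie in $\Sigma$.

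\begin{prop}\label{prop:curve}
Almost every point of $\Sigma\setminus P$ lies on a curve of $\mathcal C$.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:first}, \ref{prop:rec} and \ref{prop:second}, the set $UM\setminus P$ is covered up to a null set by countably many invariant sets $Y$, for each of which there is a tame invariant function $F$ whose level sets meet $Y$ in null sets. We fix such a pair $(Y,F)$.

We call $v$ a {\it crossing point} if, for some $\delta>0$, the quantity $\varphi\,(F(R_\varphi v)-F(v))$ has one and the same strict sign for almost all $|\varphi|<\delta$. Let us show that almost every $v\in Y$ is a crossing point. Since $F$ is piecewise monotone on almost every fiber, it is enough to see that
\begin{equation*}
Y_\delta=\{v\in Y\ |\ F(R_\varphi v)=F(v)\text{ for almost all }|\varphi|<\delta\}
\end{equation*}
is null for each $\delta$. Suppose it is not. Then, for all $(\varphi,s,\psi)$ in a sufficiently small box as in \eqref{eq:chain}, the set of $v$ for which $v$, $\zeta_sR_\varphi v$ and $R_\psi\zeta_sR_\varphi v$ belong to $Y_\delta$ has positive measure. For almost all such $(v,\varphi,s,\psi)$ we have $F(R_\psi\zeta_sR_\varphi v)=F(v)$. Fixing a suitable $v$, we find a subset of $Y$ of positive measure on which $F$ is constant, a contradiction.

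Thus almost every $x\in(Y\cap\Sigma)\setminus P$ is recurrent under $f$ and is such that $\zeta_sx$ is a crossing point for almost all $s$. Fix such an $x$, and put $E=\Sigma\cap\{F>F(x)\}$. It has finite perimeter by Lemma~\ref{lem:per}. Let $\Pi$ be the projection along the flow from a neighborhood of $x$ to $\Sigma$, and consider
\begin{equation*}
\Xi(s,\varphi)=\Pi(R_\varphi\zeta_sx)\qquad(|s|,|\varphi|\text{ small}).
\end{equation*}
We have $\Xi(s,0)=x$, and $\Xi$ is a local diffeomorphism for $\varphi\ne0$. There are $\delta>0$ and a set $\mathcal S$ of values of $s$ of positive measure such that, after changing the sign of $\varphi$ if necessary, the arcs
\begin{equation*}
\Xi(s,(0,\delta))\quad\text{and}\quad\Xi(s,(-\delta,0))\qquad(s\in\mathcal S)
\end{equation*}
lie almost everywhere in $E$ and in $S\setminus E$ respectively.

Let $E_i$ be the components of $E$. By the remark after Theorem~\ref{thm:acmm} and the slicing theorem for functions of bounded variation, for almost every $s$ the variations of $1_{E_i}$ along the first arc add up to the variation of $1_E$, which is zero for $s\in\mathcal S$. So almost each of the first arcs lies in a single component. Making $\mathcal S$ smaller, we may assume that all of them lie in one component $E_i$. In the same way we may assume that all the second arcs lie in one component $D$ of $S\setminus E_i$. Then every neighborhood of $x$ meets both the Jordan domain $D$ and its complement in sets of positive area. Hence $x$ lies on $\Gamma=\partial D$.

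The map $f$ permutes the components of $E$ and preserves their areas, so that some power of $f$ fixes $E_i$. For the same reason a further power $f^q$ fixes $D$, and hence $\Gamma$. The point $x$ is recurrent for $f^q$ and is not periodic. A circle homeomorphism with such a point has no periodic points. Thus $\Gamma\in\mathcal C$.
\end{proof}

\begin{lemma}\label{lem:disj}
Distinct curves of $\mathcal C$ are disjoint.
\end{lemma}
\begin{proof}
Suppose that $\Gamma\ne\Gamma'$ meet, and let $g$ be a power of $f$ which preserves $\Gamma'$ and each side of $\Gamma$. The set $\Gamma\cap\Gamma'$ is $g$-invariant, hence infinite. So a component $I$ of $\Gamma'\setminus\Gamma$ is a crosscut of one side $D$ of $\Gamma$. Its end points are not periodic, and therefore the crosscuts $g^n(I)$ are pairwise disjoint.

Let $\Delta$ be a component of $D\setminus I$ with $|\Delta|\le|D|/2$. For $n\ne0$ the domains $\Delta$ and $g^n(\Delta)$ are disjoint, or strictly nested, or overlap and cover $D$. The last two cases are excluded by their areas. Thus $\Delta$ is wandering, which contradicts the preservation of area.
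\end{proof}

\begin{lemma}\label{lem:torus}
For $\Gamma\in\mathcal C$, the union $\mathbb T_\Gamma$ of the orbits through $\Gamma$ is an embedded two-torus. The flow on it is uniquely ergodic and is measurably isomorphic to an irrational linear flow.
\end{lemma}
\begin{proof}
Let $q$ be the least period of $\Gamma$. The curves $f^i(\Gamma)$, $0\le i<q$, are disjoint by Lemma~\ref{lem:disj}. So the flow on $\mathbb T_\Gamma$ is the suspension of $g=f^q|_\Gamma$ under the $q$-th return time $T$. Having no periodic points, $g$ preserves the orientation, is uniquely ergodic, and is measurably isomorphic to an irrational rotation by Poincar\'e's semi-conjugacy.

Let $\alpha$ be the restriction to $\Sigma$ of the canonical contact form. Then $(f^q)^*\alpha-\alpha=dT$. On the universal cover of the rectifiable curve $\Gamma$, let $A$ be a primitive of $\alpha$, let $\tilde g$ be a lift of $g$, and let $\tilde h$ be a lift of the semi-conjugacy $\Gamma\to\R/\Z$. Both $A\circ\tilde g-A-T$ and $\tilde h\circ\tilde g-\tilde h$ are constant. Hence $u=A-(\oint_\Gamma\alpha)\,\tilde h$ is a continuous function on $\Gamma$ such that $T-(u\circ g-u)$ is constant. The flow is thus conjugate to a suspension of $g$ under a constant function, and the lemma follows.
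\end{proof}

\subsection{The continuous first integral}
\begin{thm}\label{thm:main}
If a convex surface satisfies \eqref{cond}, then its geodesic flow has a continuous first integral $H$ with the properties {\rm(1)--(3)} of {\bf A}.
\end{thm}
\begin{proof}
For $\Gamma\in\mathcal C$ let $D_\Gamma$ be the side of $\Gamma$ which does not contain $o$. For $z\in S$ put
\begin{equation*}
\mathcal C_z=\{\Gamma\in\mathcal C\,|\,z\in D_\Gamma\},\qquad\Omega_z=\bigcup_{\Gamma\in\mathcal C_z}\Gamma,\qquad H(z)=|\Omega_z| .
\end{equation*}
The injective parametrizations of the curves of $\mathcal C_z$ form a Borel subset of $C^0(S^1,S)$. Hence $\Omega_z$ is an analytic (Suslin) set, and so it is measurable.

If $z_n\to z$, then $1_{\Omega_{z_n}}\to1_{\Omega_z}$ except on the curve through $z$, if there is one, and that curve is a null set. Thus $H$ is continuous. It is $f$-invariant, since $f(\Omega_z)=\Omega_{f(z)}$. It is constant on each curve of $\mathcal C$ by Lemma~\ref{lem:disj}. We extend $H$ along the orbits to $UM$, giving it the values $H(o)$, $H(o')$ on the two boundary orbits of $\Sigma$. The extension is continuous, because the other orbits meet $\Sigma$ transversally within a bounded time.

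The family $\mathcal C$ is the union of $\mathcal C_z$ over a countable dense set of points $z$, and so it is enough to study one $\mathcal C_z$. Its domains $D_\Gamma$ are nested, and $H$ is monotone with respect to their order. If two of its curves have the same value of $H$, then the union of the curves of $\mathcal C_z$ between them is null. The order is represented by the real number $|D_\Gamma|$, so that the curves with a given value of $H$ are exhausted by countably many such intervals. Therefore each level set of $H$ meets $\Omega_z$ in a null set. With Proposition~\ref{prop:curve} this proves (3).

Choose a parametrization of each curve of $\mathcal C_z$, and a countable base of $C^0(S^1,S)$. Discard those values of $H$ which are the maximum or the minimum of $H$ over the curves of $\mathcal C_z$ in some member of the base. They are countably many, and the corresponding curves fill a null set. Every remaining $\Gamma$ is the uniform limit of curves $\Gamma_n^\pm\in\mathcal C_z$ with
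\begin{equation*}
H(\Gamma^-_n)<H(\Gamma)<H(\Gamma^+_n).
\end{equation*}
By considering winding numbers we see that the annulus between $\Gamma_n^-$ and $\Gamma_n^+$, which contains $\Gamma$, shrinks to $\Gamma$.

Let $f^q(\Gamma)=\Gamma$. For large $n$ the domain $D_{\Gamma_n^\pm}$ meets its image under $f^q$ and has the same area, so that the two coincide by Lemma~\ref{lem:disj}. Hence the orbits through the annuli form open neighborhoods of $\mathbb T_\Gamma$ which shrink to $\mathbb T_\Gamma$, and on their boundaries $H\ne H(\Gamma)$. Thus $\mathbb T_\Gamma$ is a component of a level set. Now (1) and (2) follow from Proposition~\ref{prop:curve} and Lemma~\ref{lem:torus}.
\end{proof}

\begin{cor}\label{cor:an}
Let $M$ be a real analytic convex surface satisfying \eqref{cond}. Then either all geodesics are closed, or all level sets of $H$ are null and the invariant tori fill a set of full measure.
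\end{cor}
\begin{proof}
If $\mu(P)>0$, then some $f^q$ fixes a set of positive area. Being analytic, it is the identity.
\end{proof}

\section{Conjugate loci and entropy}
In this section \eqref{cond} is not assumed. By \eqref{eq:string} the length introduced in \S1 is
\begin{equation*}
L_T(p)=\sum_{k\ge1}\int_{U_pM\cap\{r_k\le T\}}|\partial_\theta r_k|\,d\theta .
\end{equation*}

\begin{thm}\label{thm:ent}
Let $M$ be a convex surface and $h=h_{\rm top}$.
\begin{enumerate}
\item $\displaystyle\lim_{T\to\infty}\frac1T\log\Big(1+\int_ML_T(p)\,dp\Big)=h$.
\item For $0<h'<h$ there is a nonempty open set $O\subset M$ such that, for all large $k$, we have $N_k(p)\ge e^{ah'k}$ for all $p\in O$.
\end{enumerate}
\end{thm}

We shall use two known theorems. By Yomdin's theorem \cite{Yo}, under a $C^\infty$ diffeomorphism of a compact manifold the exponential growth rate of the volume of a compact $C^\infty$ submanifold is at most the topological entropy. By Katok's theorem \cite{Ka}, in its version for flows \cite{LY,LS}, a positive entropy of a smooth flow without rest points on a closed three-manifold is the supremum of the entropies of its horseshoes. Here a horseshoe is a compact hyperbolic invariant set on which the flow is a suspension of a transitive subshift of finite type.

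The lower bounds rest on the following

\begin{prop}\label{prop:arcs}
Let $0<h'<h$. There are a nonempty open set $O\subset M$ and $\delta>0$ with the following property. For all large $T$ and all $p\in O$, the circle $U_pM$ contains at least $e^{h'T}$ disjoint arcs $I$ with marked points $v_I\in I$, such that
\begin{equation*}
\max_I|r_k-r_k(v_I)|\ge\delta\qquad\text{whenever }r_k(v_I)\ge T .
\end{equation*}
\end{prop}
\begin{proof}
Take a horseshoe $K$ whose entropy is greater than some $h''>h'$. Let $z\in K$ be a periodic point of period $T_z$, chosen on its orbit so that $\partial_\theta$ is not the stable direction at $z$. Let $W$ be the strong unstable manifold of $z$. It is an injectively immersed line tangent to the contact structure, and it has infinite length, since the orbit of $z$ has transverse homoclinic points.

The tangent vector of $W$ at $u$ defines a normal Jacobi field along $\gamma_u$. Its zeros $\varrho_l(u)$, $l\in\Z$, are continuous functions on $W$. None of them is constant. Indeed, if $\varrho_l\equiv c$, then $\zeta_c(W)$ is everywhere vertical. It is thus injectively immersed in one fiber and has finite length, which is impossible. Hence there are $\delta>0$ and a compact arc $W_0\subset W$ containing $z$ such that
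\begin{equation}\label{eq:W0}
\max_{W_0}|\varrho_l-\varrho_l(z)|\ge3\delta
\end{equation}
for each of the finitely many $l$ with $-1\le\varrho_l(z)\le T_z+1$.

There is $\epsilon_0>0$ for which the following holds, for any small $\epsilon>0$ and all large $T$: the set $K$ contains $e^{h''T}$ points $x$ which are $(T,\epsilon_0)$-separated, lie within $\epsilon$ of $z$, and are such that $\zeta_Tx$ lies within $\epsilon$ of $z$ on its local weak stable manifold. Such points are obtained in the usual way from a large separated set, by attaching to the codes the periodic code of $z$ with connecting words of bounded length.

We fix $\epsilon$ much smaller than $\epsilon_0$, and let $O$ be the open $\epsilon$-ball around $\pi z$. For $p\in O$ the fiber $U_pM$ meets the local weak stable manifold of $x$ uniformly transversally at a point $v_x$, and $d(\zeta_tv_x,\zeta_tx)\le C\epsilon$ for $t\ge0$. Let $I_x$ be the component containing $v_x$ of
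\begin{equation*}
\{v\in U_pM\ |\ d(\zeta_tv,\zeta_tv_x)\le\epsilon\text{ for }0\le t\le T\}.
\end{equation*}
These arcs are disjoint. By the invariance of the unstable cones near $K$, after a bounded time the curve $\zeta_t(I_x)$ is tangent to these cones and is uniformly expanded. Each end point of $I_x$ reaches the distance $\epsilon$ at some time $t\le T$. Hence $\zeta_T(I_x)$ extends at least a length $\epsilon/C$ on both sides of $\zeta_Tv_x$.

Choose $|s_x|\le1$ so that $\zeta_{T+s_x}v_x$ lies on the local strong stable manifold of $z$, and put $t_j=T+s_x+jT_z$. By the inclination lemma, $\zeta_{t_j}(I_x)$ contains an arc through $\zeta_{t_j}v_x$ which converges to $W_0$ in the $C^1$ topology as $j\to\infty$, while $\zeta_{t_j}v_x\to z$. The convergence is uniform in $x$, $p$ and $T$.

If $r_k(v_x)\ge T+C_0$ with a large constant $C_0$, then $0\le r_k(v_x)-t_j\le T_z$ for some large $j$. On the above arc, $r_k-t_j$ is a continuous branch of the zeros of the Jacobi fields given by its tangent vectors. Since these zeros are simple and depend only on the tangent line, this branch is $\delta$-close to one of the functions $\varrho_l$ in \eqref{eq:W0}. Thus $\max_{I_x}|r_k-r_k(v_x)|\ge\delta$. It remains to replace $T$ by $T-C_0$.
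\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
For each arc in Proposition~\ref{prop:arcs} take the first $k$ with $r_k(v_I)\ge T$. We obtain $L_{T+b+\delta}(p)\ge\delta e^{h'T}$ on $O$, which gives the lower bound in (1). (It is trivial when $h=0$.) Next take $T=ak$. Then the variation of $r_k$ on $U_pM$ is at least $\delta e^{ah'k}$, while it is at most $bkN_k(p)$. Applying this to a slightly larger $h'$, we obtain (2).

For the upper bound in (1), write $(y,y')$ as a positive multiple of $(\sin\vartheta,\cos\vartheta)$. The equation
\begin{equation*}
\dot\vartheta=\cos^2\vartheta+\kappa\sin^2\vartheta
\end{equation*}
defines a smooth lift $\hat\zeta_t$ of the geodesic flow to $UM\times S^1$. It acts on the circle fibers by homeomorphisms, so that the fibers carry no entropy, and by Bowen's inequality \cite{Bo} its entropy is $h$.

Let $\vartheta(t,v)$ be the solution with $\vartheta(0,v)=0$. At $t=r_k(v)$ we have $\vartheta=k\pi$ and $\dot\vartheta=1$. Hence
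\begin{equation*}
|\partial_\theta r_k(v)|=|(\partial_\theta\vartheta)(r_k(v),v)|\le C\,|\partial_\theta\hat\zeta_n(v,0)|,\qquad n=\lceil r_k(v)\rceil .
\end{equation*}
Each $n$ occurs for a bounded number of $k$, and therefore
\begin{equation*}
\int_ML_T(p)\,dp\le C\sum_{n\le T+1}\int_{UM}|\partial_\theta\hat\zeta_n(v,0)|\,d\mu(v).
\end{equation*}
The $n$-th integral is at most a constant times the volume of the image of the submanifold $\{(v,v,0)\}\subset UM\times UM\times S^1$ under $({\rm id}\times\hat\zeta_1)^n$. The map ${\rm id}\times\hat\zeta_1$ has entropy $h$, and Yomdin's theorem gives the upper bound.
\end{proof}

\begin{cor}\label{cor:gen}
There is a $C^\infty$ open and dense set of metrics of positive curvature on the two-sphere such that, for each of them, there are $c>0$ and a nonempty open set of points $p$ with $N_k(p)\ge e^{ck}$ for all large $k$.
\end{cor}
\begin{proof}
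Knieper and Weiss \cite{KW} proved that $h_{\rm top}>0$ for a $C^\infty$ open and dense set of such metrics. Apply Theorem~\ref{thm:ent} (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, {\it Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. {\bf 3} (2001), 39--92.
\bibitem{AABZ} M. Arcostanzo, M.-C. Arnaud, P. Bolle, M. Zavidovique, {\it Tonelli Hamiltonians without conjugate points and $C^0$ integrability}, Math. Z. {\bf 280} (2015), 165--194.
\bibitem{Bi} G. D. Birkhoff, {\it Dynamical Systems}, Amer. Math. Soc. Colloq. Publ. {\bf 9}, 1927.
\bibitem{BT} G. Bor, S. Tabachnikov, {\it On cusps of caustics by reflection: billiard variations on the four vertex theorem and on Jacobi's last geometric statement}, Amer. Math. Monthly {\bf 130} (2023); arXiv:2112.07852.
\bibitem{Bo} R. Bowen, {\it Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. {\bf 153} (1971), 401--414.
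\bibitem{CV} Y. Colin de Verdi\`ere, {\it Large time asymptotics of the wave fronts length II: surfaces with integrable Hamiltonians}, arXiv:2101.01919.
\bibitem{Ga} A. M. Gabrielov, {\it Projections of semi-analytic sets}, Funct. Anal. Appl. {\bf 2} (1968), 282--291.
\bibitem{GGM} V. L. Ginzburg, B. Z. G\"urel, M. Mazzucchelli, {\it Barcode entropy of geodesic flows}, arXiv:2212.00943.
\bibitem{Ho} E. Hopf, {\it Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. {\bf 34} (1948), 47--51.
\bibitem{IK1} J. Itoh, K. Kiyohara, {\it The cut loci and the conjugate loci on ellipsoids}, Manuscripta Math. {\bf 114} (2004), 247--264.
\bibitem{IK2} J. Itoh, K. Kiyohara, {\it Cut loci and conjugate loci on Liouville surfaces}, Manuscripta Math. {\bf 136} (2011), 115--141.
\bibitem{IK3} J. Itoh, K. Kiyohara, {\it The structure of the conjugate locus of a general point on ellipsoids and certain Liouville manifolds}, arXiv:1901.06123.
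\bibitem{Ka} A. Katok, {\it Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES {\bf 51} (1980), 137--173.
\bibitem{KW} G. Knieper, H. Weiss, {\it $C^\infty$ genericity of positive topological entropy for geodesic flows on $S^2$}, J. Differential Geom. {\bf 62} (2002), 127--141.
\bibitem{LY} Z. Lian, L.-S. Young, {\it Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces}, J. Amer. Math. Soc. {\bf 25} (2012), 637--665.
\bibitem{LS} Y. Lima, O. Sarig, {\it Symbolic dynamics for three-dimensional flows with positive topological entropy}, J. Eur. Math. Soc. {\bf 21} (2019), 199--256.
\bibitem{Ma} R. Ma\~n\'e, {\it On the topological entropy of geodesic flows}, J. Differential Geom. {\bf 45} (1997), 74--93.
\bibitem{Ru} D. Ruelle, {\it Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 42} (1985), 109--115.
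\bibitem{Sc} K. Schmidt, {\it Cocycles on Ergodic Transformation Groups}, Macmillan, Delhi, 1977.
\bibitem{Si} R. Sinclair, {\it On the last geometric statement of Jacobi}, Experiment. Math. {\bf 12} (2003), 477--485.
\bibitem{Wa} T. Waters, {\it The conjugate locus on convex surfaces}, arXiv:1806.00278.
\bibitem{Yo} Y. Yomdin, {\it Volume growth and entropy}, Israel J. Math. {\bf 57} (1987), 285--300.
\end{thebibliography}
\end{document}
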